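\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\barW}{\overline{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hX}{\widehat{X}}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{From double Lie groupoids to Lie $3$-groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every local Lie $\infty$-groupoid is an open part of a weakly equivalent Lie $\infty$-groupoid with the same dimension in each degree. It follows that the bar construction of any double Lie groupoid, with no filling condition, extends to a Lie $3$-groupoid, which is $2$-shifted symplectic if the double groupoid is symplectic. We determine exactly when a Lie $2$-groupoid suffices, and we construct a symplectic double groupoid for which it does not, even after shrinking.
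\end{abstract}

\maketitle

\section{Introduction}

In homotopy theory, a lack of horn fillers is harmless: Kan's functor $\Ex^\infty$ \cite{kan} embeds any simplicial set in a Kan complex of the same homotopy type. In Lie theory, a lack of products is a real obstacle. By a theorem of Mal'cev, a local Lie group can be enlarged to a Lie group only if it is associative to all orders. Fernandes and Michiels \cite{fm} extended this theorem to groupoids and related it to the integrability obstruction of Crainic and Fernandes \cite{cf}.

Zhu \cite{zhu:lie2} showed that the obstacle disappears one level higher, since every local Lie groupoid extends to a Lie $2$-groupoid. For higher local groupoids she constructed a replacement that is Kan as a simplicial set, but whose horn maps are not submersions \cite{zhu:kan}. Its $2$-truncation is a Lie $2$-groupoid provided that a certain quotient is a manifold.

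Double Lie groupoids lead directly to this extension problem. Mehta and Tang \cite[Theorem 4.5]{mt} proved that the bar construction $\barW ND$ of a double Lie groupoid $D$ is a \emph{local} Lie $2$-groupoid, and that it is a Lie $2$-groupoid if $D$ is \emph{full}, that is, if its double-source map is surjective. Fullness often fails, for instance for the symplectic double groupoids of many Poisson Lie groups. Subsequent work has either kept the local object \cite{cz} or assumed fullness \cite{akr}. In this paper we determine what can be obtained without it.

Our main result (Theorem \ref{thm:main}) solves the extension problem in general. Every local Lie $\infty$-groupoid $X$ is open and closed in a Lie $\infty$-groupoid $\hX$ with the same objects, such that $\dim \hX_q=\dim X_q$ for all $q$ and $X\to\hX$ is a weak equivalence. Closed multiplicative forms extend from $X$ to $\hX$. By truncating, we find that every local Lie $n$-groupoid is open in a Lie $(n+1)$-groupoid. It admits an \'etale map to a Lie $n$-groupoid if and only if its \emph{periods} are uniformly discrete, and there is a criterion of Mal'cev type for an open embedding (Theorem \ref{thm:trunc}). For double groupoids we obtain
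\[
\fbox{double Lie groupoids}\xrightarrow{\ \barW N\ }\fbox{local Lie $2$-groupoids}\xrightarrow{\ \tau_3\widehat{(\cdot)}\ }\fbox{Lie $3$-groupoids},
\]
and symplectic double groupoids are taken to $2$-shifted symplectic Lie $3$-groupoids (Theorem \ref{thm:double}).

One would most like to replace $3$ by $2$ here. This is impossible. We construct a symplectic double groupoid $S$ such that no neighborhood of the units in $\barW NS$ admits an \'etale map to a Lie $2$-groupoid (Theorem \ref{thm:counter}). Moreover, if the homotopy type is to be preserved, then no finite level suffices (Example \ref{ex:dowker}).

The proof has two steps. The first is a variant of $\Ex^\infty$ in which each simplex carries its own subdivision. It gives a functor with values in Lie $\infty$-groupoids whose components have unbounded dimension. The second step restores the dimensions by passing to transversals, one degree at a time. The use of slices to reach finite dimensions appears in the work of Tseng and Zhu \cite{tz} on Lie algebroids, and of \v{S}evera and \v{S}ira\v{n} \cite{ss} on the local integration of higher Lie algebroids over a chart. Rogers and Wolfson \cite{rw} integrate $L_\infty$-algebras to finite-dimensional Lie $\infty$-groups. These results start from infinitesimal data, whereas we extend a given local object over an arbitrary base. The irrational periods in our counterexample are modeled on a nonintegrable Lie $2$-algebra of Henriques \cite{hen}.

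The sections are arranged as follows. Definitions are collected in \S\ref{sec:simp}. The two steps of the construction occupy \S\ref{sec:kan} and \S\ref{sec:dim}. Truncations and periods are treated in \S\ref{sec:trunc}, and double groupoids in \S\ref{sec:double}.

\section{Simplicial manifolds}\label{sec:simp}

\subsection{Definitions}

Manifolds are Hausdorff, second countable, and of constant finite dimension, with two exceptions. The auxiliary objects $\K X$ and $Y$ of \S\S\ref{sec:kan}--\ref{sec:dim} may have components of different finite dimensions. Lie $m$-groupoids with $m$ finite, which will arise as quotients, may be non-Hausdorff in degrees $\geq m$.

We write $d_i$ and $s_i$ for faces and degeneracies. For a simplicial manifold $X$ and a finite simplicial set $K$, the space of simplicial maps $K\to X$ is denoted by $X(K)$. The \emph{horn maps} are the restrictions $\lambda_{q,j}:X_q\to X(\Lambda^q_j)$, $q\geq1$.

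\begin{definition}[\cite{hen,zhu:kan}]
A simplicial manifold is a \emph{local Lie $\infty$-groupoid} if its horn maps are submersions. (The horn spaces are then manifolds, by induction on $q$.) It is a \emph{local Lie $n$-groupoid} if, in addition, the horn maps are injective and \'etale for $q>n$. In either case the word ``local'' is dropped if all horn maps are surjective.
\end{definition}

\begin{definition}[cf.\ \cite{rz}]
The \emph{$r$th stalk} of $X$ is the simplicial set of germs at $0$ of smooth maps $\R^r\to X_\bullet$. A map of simplicial manifolds is a \emph{weak equivalence} if it induces a weak homotopy equivalence of $r$th stalks for all $r\geq0$.
\end{definition}

The $0$th stalk is the underlying simplicial set, whose realization we denote by $|X|$. Stalks commute with finite limits and disjoint unions, and they turn surjective submersions into surjections.

\subsection{Mapping spaces and homotopies}

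We use the homotopy theory of simplicial sets freely \cite{gj}. ``Contractible'' means weakly contractible.

\begin{lemma}\label{lem:maps}
Let $X$ be a local Lie $\infty$-groupoid and let $K\subseteq L$ be finite contractible simplicial sets. Then $X(K)$ and $X(L)$ are manifolds, and $X(L)\to X(K)$ is a submersion.
\end{lemma}

\begin{proof}
Suppose first that $X(K)$ is a manifold. The inclusion $K\subseteq L$ is anodyne and $L$ is finite. By the small object argument, $L$ is therefore a retract, relative to $K$, of a simplicial set $K'$ obtained from $K$ by filling finitely many horns. The map $X(K')\to X(K)$ is a composite of pullbacks of horn maps, so it is a submersion of manifolds. Now $X(L)$ is a smooth retract of $X(K')$, hence a manifold, and this submersion factors through the surjection $X(K')\to X(L)$. So $X(L)\to X(K)$ is a submersion. Taking $K$ to be a vertex shows that the initial supposition always holds.
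\end{proof}

Two simplices of a Kan complex are called \emph{homotopic}, written $y\sim y'$, if they are homotopic relative to the boundary. For a Kan fibration we use fiberwise homotopies.

\begin{lemma}\label{lem:homotopy}
Let $p:E\to F$ be a Kan fibration and let $w\in E_{q+1}$. For every $j$, the homotopy class of $d_jw$ is
\[
\{d_jw' : pw'=pw,\ \lambda_{q+1,j}w'=\lambda_{q+1,j}w\}.
\]
\end{lemma}

\begin{proof}
The simplicial set of fillers of $\lambda_{q+1,j}w$ over $pw$ is contractible. Restriction to the $j$th face is a Kan fibration from it to the simplicial set of fillers of the boundary of $d_jw$ over $pd_jw$. The image is thus exactly one component.
\end{proof}

\section{A Kan replacement functor}\label{sec:kan}

\subsection{Shapes}

We identify a poset with its nerve. The subdivision $\sd\Delta^q$ is the poset of nonempty subsets of $[q]=\{0,\dots,q\}$.

\begin{definition}
A \emph{$q$-shape} consists of positive integers $n_S$, for $S\in\sd\Delta^q$, and a partial order on the set $P=\{(S,i):1\leq i\leq n_S\}$, such that
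\begin{enumerate}
\item the \emph{carrier} map $(S,i)\mapsto S$ preserves order,
\item $n_S=1$ when $S$ is a singleton, and
\item $P_T=\{(S,i):S\subseteq T\}$ is contractible for every $T\in\sd\Delta^q$.
\end{enumerate}
The shape $P=\sd\Delta^q$ is called \emph{plain}.
\end{definition}

For an order-preserving map $\alpha:[k]\to[q]$, define $\alpha^*P$ using the integers $n_{\alpha S}$, with $(S,i)\leq(T,j)$ if $S\subseteq T$ and $(\alpha S,i)\leq(\alpha T,j)$. The natural map $(\alpha^*P)_T\to P_{\alpha T}$ has the section $(S,i)\mapsto(T\cap\alpha^{-1}S,i)$, and the composite self-map of $(\alpha^*P)_T$ is $\geq$ the identity. So this map is a homotopy equivalence, and $\alpha^*P$ is a shape. The shapes thus form a countable simplicial set $\T$. It has one vertex, whose degeneracies are the plain shapes.

For a subcomplex $L\subseteq\Delta^q$, let $P_L$ consist of the elements carried by faces of $L$. This poset depends only on the restriction $L\to\T$, and it makes sense for any such map. By (3) and Quillen's Theorem A, $P_L$ is weakly equivalent to $L$. Let $A\subseteq L$ be the subcomplex of faces on which the shape is plain, so that $P_A=\sd A$. Form the pushout along the last vertex map $\sd A\to A$:
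\[
K_{P,L}=P_L\cup_{\sd A}A,\qquad K_P=K_{P,\Delta^q}.
\]
The last vertex map is a weak equivalence, so $K_{P,L}\simeq L$. The $K_{P,L}$ are subcomplexes of $K_P$, and $L\mapsto K_{P,L}$ preserves unions and intersections. The maps $\alpha^*P\to P$ induce maps $K_{\alpha^*P}\to K_P$, functorially in $\alpha$.

\subsection{The functor $\K$}

For a simplicial set or a local Lie $\infty$-groupoid $X$, put
\[
(\K X)_q=\coprod_{P\in\T_q}X(K_P).
\]
If $P$ is plain then $K_P=\Delta^q$. So $X$ is an open and closed part of $\K X$, and $(\K X)_0=X_0$. For $L\subseteq\Delta^q$, a map $L\to\K X$ consists of a map $L\to\T$ and a map $K_{P,L}\to X$.

\begin{lemma}\label{lem:kan}
For any simplicial set $X$, $\K X$ is a Kan complex. If $X$ is a local Lie $\infty$-groupoid, then $\K X$ is a Lie $\infty$-groupoid.
\end{lemma}

\begin{proof}
In the smooth case, the horn maps restrict to the maps $X(K_P)\to X(K_{P,\Lambda})$, which are submersions by Lemma \ref{lem:maps}. It remains to fill horns. For $q=1$ we use degenerate edges.

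Let $q\geq2$, let $\Lambda=\Lambda^q_j\to\T$ be given, and let $Q$ be the corresponding contractible poset. Put $F=[q]\setminus\{j\}$ and $P=Q\times\{0,1,2\}$. The element $(p,0)$ has the carrier of $p$, while $(p,1)$ has carrier $F$ and $(p,2)$ has carrier $[q]$. Declare $(p,a)\leq(p',b)$ if $p\leq p'$ and $a\leq b$, with the extra requirement, when $(a,b)=(0,1)$, that the carrier of $p$ lie in $F$.

Then $P_F$ deformation retracts to $Q\times\{1\}$, and $P$ to $Q\times\{2\}$. After numbering its new elements, $P$ is therefore a shape extending the given horn. It is plain neither on $F$ nor on $[q]$, since $Q$ has more than one element. Hence the projection $P\to Q$ induces a retraction $K_P\to K_{P,\Lambda}$, and every map $K_{P,\Lambda}\to X$ extends.
\end{proof}

\begin{lemma}\label{lem:we}
The inclusion $X\to\K X$ is a weak equivalence.
\end{lemma}

\begin{proof}
Since $\K$ commutes with stalks, we may assume that $X$ is a simplicial set.

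Suppose that $X$ is Kan. The inclusions $K_{P,\Lambda}\subseteq K_P$ are anodyne, so $\K X\to\T$ is a Kan fibration with fiber $X$. The base $\T$ is contractible, because any map $\partial\Delta^q\to\T$ is filled by adjoining a greatest element with carrier $[q]$. The result follows in this case.

In general, let $X'=\Ex^\infty X$. The composite $X\to\K X\to\K X'$ is a weak equivalence by the first case. So $\K X\to\K X'$ is surjective on $\pi_0$ and on all homotopy groups. To prove injectivity, we show that a map $\partial\Delta^q\to\K X$, $q\geq1$, which can be filled in $\K X'$ can be filled in $\K X$.

Let $Q$ be the poset of such a map, and let $x:Q\to X$ be the induced map. It is nullhomotopic in $X'$. It therefore extends to $Q^+\to\Ex^kX$ for some $k$, where $Q^+$ is $Q$ with a greatest element adjoined. Consider the finite posets $Q'=\sd^kQ$ and $Q''=\sd^kQ^+$, and the iterated last vertex map $\ell:Q'\to Q$. By adjunction there is a map $x'':Q''\to X$ whose restriction to $Q'\subseteq Q''$ is $x\ell$.

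Let $P=Q\sqcup Q'\sqcup Q''$, where the last two summands have carrier $[q]$. Keep the order on each summand. For $p'\in Q'$, declare in addition that $p<p'$ if $p\in Q$ and $p\leq\ell p'$, or if $p\in Q''$ and $p\leq p'$ in $Q''$. No chain meets both $Q$ and $Q''$. So the nerve of $P$ is the union of those of $Q\sqcup Q'$ and $Q''\sqcup Q'$, which meet in $Q'$.

These two pieces deformation retract to $Q$ and $Q''$, by retractions that restrict on $Q'$ to $\ell$ and to the inclusion. As $\ell$ is a weak equivalence, $P\simeq Q''$ is contractible, so $P$ is a shape. It is not plain on $[q]$. The two retractions followed by $x$ and $x''$ agree on $Q'$, and they give the required filler $K_P\to X$.

Thus $\K X\to\K X'$ is a weak equivalence, and so is $X\to\K X$.
\end{proof}

\subsection{Differential forms}

Let $\delta=\sum(-1)^id_i^*$. A form is \emph{multiplicative} if $\delta$ annihilates it, and \emph{normalized} if all the $s_i^*$ do.

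\begin{prop}\label{prop:forms}
There are linear maps $\Omega^p(X_q)\to\Omega^p((\K X)_q)$ that commute with $d$ and $\delta$ and that take each normalized form to a normalized extension of it.
\end{prop}

\begin{proof}
By induction on $q$, choose integral simplicial $q$-chains $z_P$ in $K_P$, for $P\in\T_q$, with $\partial z_P=\sum(-1)^iz_{d_iP}$. For plain $P$ take the top simplex of $\Delta^q$. The other choices exist because $K_P$ is acyclic. Write $z_P=\sum m_\sigma\sigma$, and send $\alpha$ to the form equal to $\sum m_\sigma\operatorname{ev}_\sigma^*\alpha$ on $X(K_P)$. This extends $\alpha$ and commutes with $d$ and $\delta$. Finally, compose with the natural Dold--Kan projection onto normalized cochains.
\end{proof}

\section{Restoring the dimensions}\label{sec:dim}

Throughout this section, $Y$ is a Lie $\infty$-groupoid and $q\geq1$. We abbreviate $\lambda=\lambda_{q,q}$.

\subsection{The tangent complex along a simplex}

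For a simplex $y\in Y_l$ and $k\geq0$, let $y_k\in Y_k$ be the pullback of $y$ along $i\mapsto\min(i,l)$. Then $d_ky_k=y_{k-1}$. Define
\[
C_0(y)=T_{y_0}Y_0,\qquad C_k(y)=\ker T_{y_k}\lambda_{k,k},\qquad \partial=Td_k:C_k(y)\to C_{k-1}(y).
\]
This is a complex $C$ of vector bundles over $Y_l$. For $l=0$ it is the usual \emph{tangent complex}.

For $y\in Y_q$, put $B(y)=\partial C_{q+1}(y)\subseteq T_yY_q$. All face maps annihilate $B(y)$. Since the horn maps are submersions, $TY\to Y$ is a Kan fibration. By Lemma \ref{lem:homotopy}, $B(y)$ is the homotopy class of the zero vector at $y$, and
\begin{equation}\label{eq:B}
Td_j(\ker T_w\lambda_{q+1,j})=B(d_jw)\qquad\text{for all }w\in Y_{q+1}\text{ and all }j.
\end{equation}

By a \emph{quasi-isomorphism} of nonnegatively graded complexes of vector bundles we mean a fiberwise one. Its mapping cone is an exact complex of bundles and hence splits, so it has a smooth homotopy inverse.

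\begin{lemma}\label{lem:transport}
Over $Y_q$ there is a quasi-isomorphism $d_q^*C\to C$ that is the identity in degrees $<q$.
\end{lemma}

\begin{proof}
For $y\in Y_q$, let $h_k:\Delta^k\times\Delta^1\to Y$ be the pullback of $y$ along the map $(i,\epsilon)\mapsto\min(i,q-1+\epsilon)$. Let $\Gamma_k(y)$ consist of the tangent vectors to $Y(\Delta^k\times\Delta^1)$ at $h_k$ that vanish on $\Lambda^k_k\times\Delta^1$, with no condition for $k=0$. By Lemma \ref{lem:maps} these are vector bundles. Restriction to the last face makes them a complex, and restriction to the two ends gives chain maps $e_0:\Gamma\to d_q^*C$ and $e_1:\Gamma\to C$.

A cycle $\gamma$ of degree $k-1$ in $\Gamma$, together with an element $c$ of degree $k$ such that $\partial c=e_\epsilon\gamma$, defines a tangent vector to
\[
Y(\partial\Delta^k\times\Delta^1\cup\Delta^k\times\{\epsilon\}).
\]
By Lemma \ref{lem:maps} it lifts to some $\gamma'\in\Gamma_k$ with $\partial\gamma'=\gamma$ and $e_\epsilon\gamma'=c$. The lift can be chosen smoothly and linearly, by splitting the differential of the submersion. Hence both $e_\epsilon$ are quasi-isomorphisms, and a chain section of $e_0$ can be built degree by degree. For $k<q$ the homotopy $h_k$ is constant, and we use the constant lifts. Composing this section with $e_1$ gives the result.
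\end{proof}

\subsection{Transversals}

Call a smooth map $\varphi:Z\to Y_q$ a \emph{transversal} if
\[
T\varphi(T_zZ)+B(\varphi z)=T_{\varphi z}Y_q\qquad\text{for all }z\in Z.
\]
Call it \emph{complete} if its image meets every homotopy class. For a transversal, \eqref{eq:B} shows that the maps
\[
\pi_j:Y_{q+1}\times_{d_j,\varphi}Z\to Y(\Lambda^{q+1}_j)
\]
are submersions. By Lemma \ref{lem:homotopy}, they are surjective if $\varphi$ is complete. The same lemma shows that $y$ is homotopic to a point of $\varphi(Z)$ if and only if $\lambda_{q+1,q+1}(s_qy)$ is in the image of $\pi_{q+1}$. The set of such $y$ is therefore open.

For a transversal, $\lambda\varphi$ is a submersion. Let $W=\ker T(\lambda\varphi)$. Then $W\oplus\varphi^*C_{q+1}\to\varphi^*C_q$ is surjective, so that
\begin{equation}\label{eq:CZ}
C^Z:\quad\cdots\to\varphi^*C_{q+2}\to\varphi^*C_{q+1}\times_{\varphi^*C_q}W\to W\to\varphi^*C_{q-1}\to\cdots
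\end{equation}
is a complex of vector bundles over $Z$. The same surjectivity shows that the natural map $\psi:C^Z\to\varphi^*C$ is a quasi-isomorphism.

Suppose that $\varphi$ is a complete transversal, and that $\iota$ is a section of $\varphi$ over the set of degenerate $q$-simplices such that each $\iota s_i$ is smooth. Let $Y[Z]_k$ consist of a simplex of $Y_k$ together with a lift to $Z$ of each of its $q$-dimensional faces. The simplicial operators act as on $Y$, with $\iota$ supplying the lifts indexed by noninjective maps $[q]\to[k]$. Thus $Y[Z]_k=Y_k$ for $k<q$, and $Y[Z]_q=Z$.

\begin{lemma}\label{lem:pullback}
$Y[Z]$ is a Lie $\infty$-groupoid, the projection $Y[Z]\to Y$ is a weak equivalence, and the complex $C$ of $Y[Z]$ over $Z$ is $C^Z$.
\end{lemma}

\begin{proof}
In degree $q$ the horn maps are $\lambda_{q,j}\varphi$. They are submersions by transversality, and they are surjective by completeness. In degree $q+1$ the $j$th horn map is a pullback of $\pi_j$. In degree $k\geq q+2$ a horn contains all $q$-dimensional faces, so the horn maps are pullbacks of those of $Y$. Inductively, each $Y[Z]_k$ is a manifold and each horn map is a surjective submersion. Taking kernels gives \eqref{eq:CZ}.

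On stalks, the projection is a map of Kan complexes. It is a weak equivalence if every $k$-simplex $y$ with a given lift of its boundary is homotopic to a simplex over which this lift extends. For $k\neq q$, we can use $y$ itself. For $k=q$, lift the germ $\lambda_{q+1,q+1}(s_qy)$ through the surjective submersion $\pi_{q+1}$.
\end{proof}

To obtain $\iota$, we need transversals that pass through the degenerate simplices. The next proof adapts Moore's algorithm for filling horns in a simplicial group.

\begin{lemma}\label{lem:section}
For each component $U$ of $Y_q$, there is a smooth section $\sigma_U:O_U\to U$ of $\lambda$, over an open subset of $Y(\Lambda^q_q)$, whose image contains every degenerate simplex in $U$.
\end{lemma}

\begin{proof}
Choose an embedding $G:U\to\R^N$ and extend it by zero to $Y_q$. Put $G_q=G$ and $G_i=G_{i+1}-G_{i+1}s_id_i$ for $i=q-1,\dots,0$. We have $s_id_is_i=s_i$, and $s_id_is_j=s_js_id_i$ for $j>i$. By descending induction, $G_i$ vanishes on the images of $s_i,\dots,s_{q-1}$. Also, $G-G_0=\sum_{i<q}G_{i+1}s_id_i$ has the form $g\lambda$ for a smooth map $g:Y(\Lambda^q_q)\to\R^N$. So $g(\lambda y)=G(y)$ for all degenerate $y$.

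The embedding $(\lambda,G):U\to Y(\Lambda^q_q)\times\R^N$ has a tubular neighborhood whose retraction $\rho$ preserves the first coordinate; it is obtained from the normal bundles in $\R^N$ of the fibers of $\lambda$. Put $\sigma_U(b)=\rho(b,g(b))$ wherever this is defined.
\end{proof}

\subsection{The extension theorem}

\begin{thm}\label{thm:main}
Every local Lie $\infty$-groupoid $X$ is an open and closed simplicial submanifold of a Lie $\infty$-groupoid $\hX$ such that
\begin{enumerate}
\item $\hX_0=X_0$, and each $\hX_q$ is Hausdorff, second countable, and of constant dimension $\dim X_q$;
\item the inclusion $X\to\hX$ is a weak equivalence;
\item normalized forms extend from $X$ to $\hX$ by a linear operator that commutes with $d$ and $\delta$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $r_k$ be the rank of $C_k$ for $X$. We construct weak equivalences of Lie $\infty$-groupoids
\[
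\cdots\to Y^{(2)}\to Y^{(1)}\to Y^{(0)}=\K X.
\]
Each $Y^{(q)}$ will contain $X$ as an open and closed part. The map $Y^{(q)}\to Y^{(q-1)}$ will be the identity on $X$ and in degrees $<q$. We also require:
\begin{itemize}
\item[(a)] $Y^{(q)}_k$ has constant dimension $\dim X_k$ for $k\leq q$;
\item[(b)] over $Y^{(q)}_q$ there are a complex $R$ of vector bundles of ranks $r_k$, $k\geq0$, and a quasi-isomorphism $\theta:R\to C$ that is an isomorphism in degrees $\leq q$.
\end{itemize}
For $q=0$, use Lemmas \ref{lem:kan} and \ref{lem:we} and take $R=C$. Now let $Y=Y^{(q-1)}$.

Pull back the data in (b) along $d_q$ and apply Lemma \ref{lem:transport}. This gives, over $Y_q$, a complex $R$ of ranks $r_k$ and a quasi-isomorphism $\theta:R\to C$ that is an isomorphism in degrees $<q$. We claim that
\begin{equation}\label{eq:span}
\theta(R_q)+B=C_q.
\end{equation}
Indeed, if $c\in C_q$, then $\partial c=\theta a'$ for a cycle $a'$. Since $\theta$ is injective on homology, $a'=\partial a$ for some $a$. The cycle $c-\theta a$ is then homologous to an element of $\theta(R_q)$.

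\emph{Thickening a section.} Let $\sigma:O\to Y_q\setminus X_q$ be a local section of $\lambda$. Using the exponential map of a Riemannian metric on the fibers of $\lambda$, define $\varphi(a)=\exp(\theta a)$ on a neighborhood $Z_\sigma$ of the zero section $O$ of $\sigma^*R_q$. Then $\lambda\varphi$ is the bundle projection. Along $O$ we have $W=R_q$ and $T\varphi|_W=\theta$. By \eqref{eq:span}, $\varphi$ is a transversal after we shrink $Z_\sigma$ around $O$. The horn $\Lambda^q_q$ is built from a vertex by filling horns of dimension $<q$, so (a) gives $\dim O=\dim X(\Lambda^q_q)$. Hence $\dim Z_\sigma=\dim X_q$.

Along $O$, the map $\theta$ lifts through $\psi$ to a chain map $\tilde\theta:\varphi^*R\to C^{Z_\sigma}$. It is the identity in degree $q$, it is $(\theta,\partial)$ in degree $q+1$, and it is $\theta$ in all other degrees. If $\chi$ is a homotopy inverse of $\psi$, then the quasi-isomorphism $\chi\circ\varphi^*\theta$ is defined on all of $Z_\sigma$, and along $O$ it is chain homotopic to $\tilde\theta$.

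A chain homotopy is just a family of bundle maps, so this one extends from the closed submanifold $O$ to $Z_\sigma$. Using the extension to correct $\chi\circ\varphi^*\theta$, we obtain a quasi-isomorphism $\varphi^*R\to C^{Z_\sigma}$ equal to $\tilde\theta$ along $O$. After shrinking $Z_\sigma$ around $O$ once more, it is an isomorphism in degrees $\leq q$.

\emph{Assembling the pieces.} Every point of $Y_q\setminus X_q$ lies on a local section $\sigma$, and the simplices homotopic to points of $\varphi(Z_\sigma)$ form an open set. So countably many sections $\sigma_1,\sigma_2,\dots$ suffice to meet all homotopy classes of points of $Y_q\setminus X_q$. Put
\[
Z=X_q\sqcup\coprod_UZ_{\sigma_U}\sqcup\coprod_iZ_{\sigma_i},
\]
where $U$ runs over the components of $Y_q\setminus X_q$ and $\sigma_U$ is given by Lemma \ref{lem:section}. This is a complete transversal. For degenerate $y$, let $\iota(y)=y$ if $y\in X_q$, and let $\iota(y)=\lambda(y)\in O_U\subseteq Z_{\sigma_U}$ if $y\in U$.

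Set $Y^{(q)}=Y[Z]$. The preimage of $X$ in $Y[Z]$ is a copy of $X$, and it is open and closed. Lemma \ref{lem:pullback} and the construction of the $Z_\sigma$ give the remaining properties; for (b), take $R=C$ over $X_q$.

\emph{The limit.} The tower stabilizes in each degree. Its limit $\hX$ is thus a Lie $\infty$-groupoid satisfying (1). Each $X\to Y^{(q)}$ is a weak equivalence, and $\hX$ agrees with $Y^{(q)}$ in degrees $\leq q$. This proves (2). For (3), apply Proposition \ref{prop:forms} and pull back along $\hX\to\K X$.
\end{proof}

\begin{remark}
Although $\hX$ depends on choices, it is unique up to weak equivalence. Any map $X\to G$ to a Lie $\infty$-groupoid extends to a zigzag $\hX\to\K X\to\K G\leftarrow G$. If the given map is a weak equivalence, then so are all three arrows.
\end{remark}

\section{From local Lie $n$-groupoids to Lie $(n+1)$-groupoids}\label{sec:trunc}

Let $X$ be a local Lie $n$-groupoid, $n\geq1$. For dimension reasons, the horn maps of $\hX$ are \'etale in degrees $>n$.

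\subsection{Truncation}

The \emph{$m$-truncation} $\tau_m\hX$ is obtained by identifying simplices that are homotopic relative to their $(m-1)$-skeleta. As a simplicial set it is Kan, with unique fillers in degrees $>m$, and it agrees with $\hX$ in degrees $<m$ (see \cite[\S3]{hen}).

\begin{lemma}\label{lem:quotient}
Let $m\geq n$. Suppose that every point of $\hX_m$ has a neighborhood in which no two distinct simplices are homotopic. Then $\tau_m\hX$ is a Lie $m$-groupoid, and $\hX\to\tau_m\hX$ is \'etale in each degree.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:homotopy}, the homotopic pairs in $\hX_m$ are the pairs $(d_mw,d_{m+1}w)$ with $w$ in
\begin{equation}\label{eq:E}
E=\{w\in\hX_{m+1}:d_iw=s_{m-1}d_id_mw\text{ for }i<m\}.
\end{equation}
The maps $d_m,d_{m+1}:E\to\hX_m$ are pullbacks of $\lambda_{m+1,m+1}$ and $\lambda_{m+1,m}$, so they are \'etale. The given neighborhoods therefore provide charts on $\hX_m/{\sim}$ with smooth transition maps, and the quotient map is \'etale. The horn maps in degree $m$ descend to surjective submersions.

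For $k>m$, proceed by induction. Each composite
\[
\hX_k\to\hX(\Lambda^k_j)\to(\tau_m\hX)(\Lambda^k_j)
\]
is \'etale, and as a map of sets it is the quotient map onto $(\tau_m\hX)_k$. The smooth structure that this set inherits is therefore independent of $j$, and the simplicial operators descend to smooth maps.
\end{proof}

\subsection{Periods}

Call two $n$-simplices of $X$ \emph{homotopic} if they have the same boundary and are homotopic relative to it in $|X|$. By Theorem \ref{thm:main}(2), this is the same as being homotopic in $\hX$. We regard $X_0$ as the subset of totally degenerate simplices in $X_n$.

\begin{definition}
A \emph{period} of $X$ is an $n$-simplex homotopic to a point of $X_0$. The periods are \emph{uniformly discrete} if $X_0$ is open in the set $\Per(X)\subseteq X_n$ of all periods.
\end{definition}

\begin{lemma}\label{lem:periods}
If the periods are uniformly discrete, then the hypothesis of Lemma \ref{lem:quotient} holds for $m=n$.
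\end{lemma}

\begin{proof}
Let $y_k\sim y_k'$ be sequences in $\hX_n$ that both converge to $y$. We must show that $y_k=y_k'$ for large $k$. Let $h:\Delta^n\times\Delta^1\to\Delta^n$ be the homotopy from the constant map $0$ to the identity. Put
\[
J=\hX(\Delta^n\times\Delta^1),\qquad J_\epsilon=\hX(\partial\Delta^n\times\Delta^1\cup\Delta^n\times\{\epsilon\}).
\]
Both restrictions $J\to J_\epsilon$ are \'etale, because the prism is obtained from either subcomplex by filling horns of dimension $n+1$.

For large $k$, we can therefore find $u_k\in J$, converging to $yh$, which equal $y_kh$ on $\partial\Delta^n\times\Delta^1$ and $y_k'$ on $\Delta^n\times\{1\}$. The other end $e_k$ of $u_k$ has constant boundary. It is nullhomotopic, since $y_k\sim y_k'$. The $e_k$ converge to a point of $X_0$, so they eventually lie in the open set $X_n$ and are periods. By hypothesis they eventually lie in $X_0$. Then $u_k$ and $y_kh$ have the same image in $J_0$. As both converge to $yh$, they are eventually equal, and so $y_k'=y_k$.
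\end{proof}

\begin{thm}\label{thm:trunc}
Let $X$ be a local Lie $n$-groupoid, $n\geq1$.
\begin{enumerate}
\item $X$ is open in the Lie $(n+1)$-groupoid $\tau_{n+1}\hX$, whose horn maps in degree $n+1$ are \'etale.
\item $X$ admits a degreewise \'etale map to a Lie $n$-groupoid if and only if its periods are uniformly discrete.
\item $X$ embeds as an open simplicial submanifold of a Lie $n$-groupoid if and only if no two distinct $n$-simplices of $X$ are homotopic.
\end{enumerate}
In (2) and (3), the Lie $n$-groupoid can be taken to be $\tau_n\hX$.
\end{thm}

\begin{proof}
Homotopic simplices have the same horns, and the horn maps of $\hX$ in degree $n+1$ are locally injective. So Lemma \ref{lem:quotient} applies with $m=n+1$. The resulting \'etale map $X\to\tau_{n+1}\hX$ is injective, because a simplex of $X$ of dimension $>n$ is determined by its $n$-dimensional faces. This proves (1).

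In a Lie $n$-groupoid, homotopic $n$-simplices are equal. Hence any map from $X$ to a Lie $n$-groupoid identifies homotopic $n$-simplices. If the map is locally injective, it follows that a period close to $X_0$ lies in $X_0$. This gives necessity in (2) and (3). Sufficiency in (2) follows from Lemmas \ref{lem:quotient} and \ref{lem:periods}. Under the condition in (3), we have $\Per(X)=X_0$. The \'etale map $X\to\tau_n\hX$ is then injective in degrees $\leq n$, and hence in all degrees.
\end{proof}

For $n=1$, part (1) corresponds to the result of \cite{zhu:lie2}, and parts (2) and (3) to results of \cite{fm}.

\begin{remark}\label{rem:Hn}
The periods are uniformly discrete if the tangent complex has $H_n=0$ at every point. Indeed, $C_{n+1}=0$, so this condition says that $(d_0,\dots,d_n)$ is an immersion along $X_0\subseteq X_n$. A period has the same boundary as the totally degenerate simplex at its vertex, so a period near $X_0$ equals that simplex.
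\end{remark}

\section{Double Lie groupoids}\label{sec:double}

\subsection{Extending the bar construction}

We follow the conventions of \cite{mt}. A double Lie groupoid $D$ has compatible Lie groupoid structures over $V$ and over $H$, which are themselves Lie groupoids over $M$. The products are written $\cdot_V$ and $\cdot_H$. The double-source map $D\to V\times_MH$ is required to be a submersion, but it need not be surjective.

The local Lie $2$-groupoid $X=\barW ND$ has
\[
X_0=M,\qquad X_1=V\times_MH,\qquad X_2=V\times_MD\times_MH.
\]
The faces $d_0,d_1,d_2$ of $(v,\alpha,\eta)\in X_2$ are
\[
(s_V\alpha,\eta),\qquad(v\cdot t_V\alpha,\ s_H\alpha\cdot\eta),\qquad(v,t_H\alpha).
\]
A $3$-simplex contains three squares $\alpha_1,\alpha_2,\alpha_3$, and the squares in its faces $d_0,\dots,d_3$ are $\alpha_3$, $\alpha_2\cdot_V\alpha_3$, $\alpha_1\cdot_H\alpha_2$ and $\alpha_1$. The periods are among the squares whose four sides are units.

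If $D$ is a symplectic double groupoid, then its symplectic form pulls back to a closed multiplicative $2$-form $\Omega$ on $X_2$ \cite[Proposition 6.2]{mt}. This form is normalized, and it makes $X$ a \emph{$2$-shifted symplectic} local Lie $2$-groupoid in the sense of Cueca and Zhu \cite{cz}; see \cite{alv}. That is, the pairings $H_i\times H_{2-i}\to\R$ that $\Omega$ induces on the homology of the tangent complex are nondegenerate. We use this notion, rather than the tentative one proposed in \cite{mt}. Its nondegeneracy condition depends only on a neighborhood of the units.

\begin{thm}\label{thm:double}
Let $D$ be any double Lie groupoid, and let $X=\barW ND$.
\begin{enumerate}
\item $X$ is open and closed in a weakly equivalent Lie $\infty$-groupoid $\hX$ over $M$ of the same dimensions, and it is open in the Lie $3$-groupoid $\tau_3\hX$.
\item $X$ admits an \'etale map to a Lie $2$-groupoid if and only if its periods are uniformly discrete. It is open in a Lie $2$-groupoid if and only if no two distinct $2$-simplices are homotopic. In both cases one may use $\tau_2\hX$.
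\item If $D$ is symplectic, then $\hX$ and $\tau_3\hX$ are $2$-shifted symplectic, by means of a closed multiplicative $2$-form that pulls back to $\Omega$. So is $\tau_2\hX$ when the periods are uniformly discrete. This is the case if the anchors of $V$ and $H$ together span $TM$.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (1) and (2) follow from \cite[Theorem 4.5]{mt} and Theorems \ref{thm:main} and \ref{thm:trunc}.

By Theorem \ref{thm:main}(3), $\Omega$ extends to a closed, multiplicative, normalized form $\widehat\Omega$ on $\hX_2$. The truncation $\tau_3$ does not change degree $2$. On the space $E$ of \eqref{eq:E} with $m=2$, multiplicativity and normalization give $d_2^*\widehat\Omega=d_3^*\widehat\Omega$. So $\widehat\Omega$ also descends to $\tau_2\hX$ when the periods are uniformly discrete. The identities for $\widehat\Omega$ pass to the truncations because the quotient maps are surjective and \'etale. Nondegeneracy is inherited from $X$, since all of these objects agree with $X$ near $M$.

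Finally, $H_0$ is the quotient of $TM$ by the images of the two anchors. If it vanishes, then $H_2=0$ by nondegeneracy, and Remark \ref{rem:Hn} applies.
\end{proof}

\subsection{Sharpness}

The first example shows that the Lie $\infty$-groupoid in Theorem \ref{thm:double}(1) cannot be replaced by a weakly equivalent Lie $n$-groupoid for any finite $n$. It is an instance of Dowker's complex of a relation \cite{dow}.

\begin{example}\label{ex:dowker}
Let $M$ be the set of pairs $(a,b)$ of distinct elements of $\{0,1,2,3\}$. Let $D$ be the finite double groupoid whose squares are the quadruples $(a,a';b,b')$ with $\{a,a'\}\times\{b,b'\}\subseteq M$, composed as in a product of two pair groupoids. A bisimplex of its nerve is a tuple $(a_0,\dots,a_p;b_0,\dots,b_q)$ with $a_i\neq b_j$ for all $i,j$.

For fixed $a_0,\dots,a_p$, the $b$'s form the nerve of a pair groupoid. This nerve is contractible unless the $a_i$ exhaust $\{0,1,2,3\}$, in which case it is empty. So $ND$ has the homotopy type of $\partial\Delta^3=S^2$, and by \cite{cr} so does $\barW ND$. By Serre's theorem, $\pi_k(S^2)\neq0$ for infinitely many $k$, whereas an $n$-groupoid has $\pi_k=0$ for $k>n$.
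\end{example}

We now show that $3$ cannot be replaced by $2$, even if we give up the homotopy type and keep only a neighborhood of the units.

Take four points of $S^3\subset\R^4$ whose convex hull misses $0$. Let $\vol(a_0,\dots,a_3)$ be the integral, over the radial projection of their affine simplex, of the invariant $3$-form of total volume $1$. On $\Sigma=S^3\times S^3$, put $c=\vol_1+\sqrt2\,\vol_2$, where the subscripts indicate the factors. The function $c$ is smooth and alternating, and it is $O(\varepsilon^3)$ on quadruples of diameter $\varepsilon$. By Stokes' theorem, $\delta c=0$ on quintuples that lie in an open hemisphere in each factor.

Let $M\subset\Sigma\times\Sigma$ consist of the pairs $(a,b)$ with $\langle a,b\rangle>0$ in both factors. Let
\[
D=\{(a,a';b,b';t):\{a,a'\}\times\{b,b'\}\subseteq M,\ t\in\R\}.
\]
The sides of such a square are $(a;b,b')$ and $(a';b,b')$ in $V$, and $(a,a';b)$ and $(a,a';b')$ in $H$. Here $V$ and $H$ are the equivalence relations defined by the two projections $M\to\Sigma$. Define
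\begin{align*}
(a,a';b,b';t)\cdot_H(a,a';b',b'';t')&=(a,a';b,b'';t+t'),\\
(a,a';b,b';t)\cdot_V(a',a'';b,b';t')&=(a,a'';b,b';t+t'+f),
\end{align*}
where $f=c(a,a',a'',b)-c(a,a',a'',b')$.

The coboundary of $c(\cdot,\cdot,\cdot,b)$ is $-c$, independently of $b$, so $\cdot_V$ is associative. Units and inverses are the evident ones, since $c$ is alternating. The interchange law holds because $f$ is additive in $(b,b')$. The double-source map forgets $t$ and is a submersion. Thus $D$ is a double Lie groupoid.

\begin{lemma}\label{lem:counter}
No open simplicial submanifold $U\subseteq\barW ND$ containing $M$ has uniformly discrete periods.
\end{lemma}

\begin{proof}
For $q\leq3$, a $q$-simplex of $\barW ND$ consists of points $a_0,\dots,a_q,b_0,\dots,b_q$ with $(a_i,b_j)\in M$ for $i\leq j$, and of numbers $t_{ijk}$ for $i<j<k$. The square in the face $ijk$ is $(a_i,a_j;b_j,b_k;t_{ijk})$. For $q=3$, the face formulas impose the single relation
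\[
t_{123}-t_{023}+t_{013}-t_{012}=c(a_0,a_1,a_2,b_3)-c(a_0,a_1,a_2,b_2).
\]
We use only simplices with $b_i=a_i$, for which the relation reads $\delta t=c(a_0,\dots,a_3)$. By compactness of $\Sigma$, there is an $\varepsilon>0$ such that these simplices lie in $U$ whenever the $a_i$ are within $\varepsilon$ of each other and all $|t_{ijk}|<\varepsilon$.

Fix $o\in\Sigma$. Let $\kappa(t)$ be the $2$-simplex with parameter $t$ and with all $a_i=b_i=o$. The relation shows that $t\mapsto[\kappa(t)]$ is additive on $(-\varepsilon,\varepsilon)$. It therefore extends to a homomorphism $\rho:\R\to\pi_2(|U|,(o,o))$. We claim that $\rho(r)=0$ for every $r=k_1+\sqrt2\,k_2$ with $k_1,k_2\in\Z$.

Choose a smooth map $g:[0,1]^3\to\Sigma$ that equals $o$ near the boundary and whose components have degrees $k_1$ and $k_2$. For large $N$, take an ordered triangulation of the cube of mesh at most $1/N$, and write $g_j(x)=g(jx/N)$. To a triangle $(x_0,x_1,x_2)$ assign the number
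\[
t=\sum_{j=0}^{N-1}\sum_{i=0}^2(-1)^i\,c\bigl(g_jx_0,\dots,g_jx_i,\ g_{j+1}x_i,\dots,g_{j+1}x_2\bigr).
\]
Each term is $O(N^{-3})$, so $t=O(N^{-2})$. Since $\delta c=0$ and $g_0$ is constant, the prism identity gives $\delta t=c(gx_0,\dots,gx_3)$ on each tetrahedron. For large $N$, these data thus define a simplicial map from the cube to $U$.

The $1$-skeleton of the boundary sphere goes to the base point, and its triangles go to simplices $\kappa(t)$. The boundary sphere therefore represents $\rho(\sum\pm t)$, where the signs are given by the orientation. The sum $\sum\pm t$ equals the signed sum of $c$ over the tetrahedra. This is $r$, because the piecewise geodesic approximation of $g$ is homotopic to $g$ relative to the boundary. As the sphere bounds the cube, $\rho(r)=0$.

Hence $\kappa(r)$ is a period of $U$ for all $r\in\Z+\sqrt2\,\Z$ with $|r|<\varepsilon$. These periods accumulate at the unit $\kappa(0)$.
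\end{proof}

\begin{thm}\label{thm:counter}
There is a symplectic double groupoid $S$ such that no open simplicial submanifold of $\barW NS$ containing the units admits an \'etale map to a Lie $2$-groupoid.
\end{thm}

\begin{proof}
Take $S=T^*D$ with its canonical symplectic form. Mackenzie \cite[Theorem 1.4]{mac} shows that, for a full double Lie groupoid, the two cotangent groupoid structures make the cotangent bundle a double Lie groupoid. Its structure maps are vector bundle morphisms over those of the original one, and both cotangent structures are symplectic groupoids.

Our $D$ is not full. However, every finite composable array of squares in $D$ lies in the restriction of $D$ to an open set $O\times O'\subseteq M$, and this restriction is full. The cotangent structure maps are compatible with such restrictions, so all the axioms can be checked there. Hence $S$ is a symplectic double groupoid, and the zero section $D\to S$ is an injective morphism.

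Let $U'\subseteq\barW NS$ be open and contain the units, and let $U$ be its preimage in $\barW ND$. The continuous injection $U\to U'$ takes periods to periods. By Lemma \ref{lem:counter}, the periods of $U'$ are not uniformly discrete. The result follows from Theorem \ref{thm:trunc}(2).
\end{proof}

\end{document}
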